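\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\up}{\underline{p}}
\newcommand{\uq}{\underline{q}}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
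\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[The Ordering of Fourier Coefficients]{On the Ordering of Fourier Coefficients of Cusp Forms on Symplectic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a cuspidal automorphic representation of $\Sp_{2n}(\A)$, or of its metaplectic double cover, over a number field $F$. We ask whether a nonzero Fourier coefficient of $\pi$ attached to a partition $\up$ forces a nonzero Fourier coefficient attached to a given smaller partition $\uq$. We prove that it does whenever $\uq$ has no odd part larger than $1$, and we control the square classes that occur. If $F$ has a real place, we prove that for every other $\uq$ the implication fails for some cuspidal $\pi$.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier coefficients of an automorphic representation $\pi$ of $\Sp_{2n}(\A)$ are indexed by symplectic partitions of $2n$, together with some square classes. Let $\fn(\pi)$ be the set of partitions that carry a nonzero coefficient. Since the work of Ginzburg, Rallis and Soudry (\cite{GRS03}), much has been learned about the maximal members of $\fn(\pi)$. They are special (\cite{GRS03}, \cite{JL15}, \cite{JLS16}), and for cuspidal $\pi$ all their parts are even (\cite{GGS21}). A basic question remains: what do the maximal members say about the rest of $\fn(\pi)$? In particular, does
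\begin{equation}\label{question}
\up\in\fn(\pi)\ \text{ and }\ \uq\le\up\quad\text{imply}\quad \uq\in\fn(\pi)\,?
\end{equation}

For $\GL_n$ the answer is yes, by the work of Gomez, Gourevitch and Sahi (\cite{GGS17}). Their method applies to all reductive groups, but it needs a nontrivial split torus in the stabilizer of the smaller orbit. It therefore does not reach a partition with distinct even parts, or a rational orbit with anisotropic stabilizer. For cusp forms on symplectic groups, \eqref{question} is known for the partitions $\uq=[(2k)1^{2n-2k}]$ (\cite{GRS03}), and a theorem of J.-S. Li (\cite{Li92}) says that $[2^n]$ always lies in $\fn(\pi)$. As far as we know, even the passage from $[6\,2]$ to $[4\,4]$, or from $[8\,2]$ to $[6\,4]$, has been open.

In this paper we answer the question for cuspidal representations of $\Sp_{2n}(\A)$ and of its metaplectic cover. Over a number field with a real place, \emph{the implication \eqref{question} holds for all cuspidal $\pi$ and all $\up$ if and only if $\uq$ has no odd part larger than $1$}. The ``if'' direction holds over every number field.

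Section 2 fixes the notation and collects the tools we use. Among them is the description of Fourier coefficients by iterated Fourier--Jacobi descents, from \cite{GRS03} and \cite{JL15}. In Section 3 we prove that one unit of depth can be moved from a descent to the next one (Proposition \ref{slide}). Half of this is the tower formula of \cite{GRS11}. The other half, Proposition \ref{key}, is the new ingredient. If the expected descent vanished, then the constant terms of two automorphic functions would agree up to a shift by $\frac12$ in the exponent. We show that, for rapidly decreasing functions, such a shift is incompatible with the functional equation of Eisenstein series. The integrals in this argument are of the Rankin--Selberg type studied in \cite{GJRS11}, and the use of Hecke operators to annihilate a constant term is in the spirit of \cite{LV07}.

In Section 4 we deduce the positive results (Theorems \ref{even} and \ref{main}). In Section 5 we construct the counterexamples (Theorem \ref{counter}). The smallest one is a cuspidal representation of $\Sp_6(\A)$ that has a nonzero coefficient for $[4\,2]$ and none for $[3\,3]$. The obstruction is the signature condition in the closure order of real nilpotent orbits (\cite{D81}), and we realize it by Poincar\'e series, in the manner of \cite{PSP08}.

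\section{Fourier Coefficients and Descents}

Let $F$ be a number field, $\A$ its ring of adeles, and $\psi$ a nontrivial character of $F\backslash\A$. For an $F$-group $L$ we write $[L]=L(F)\backslash L(\A)$. Let $W$ be the symplectic space with basis $e_1,\dots,e_n,e_{-n},\dots,e_{-1}$, where $\langle e_i,e_{-i}\rangle=1$ for $i>0$. Put $G_n=\Sp(W)$, with Lie algebra $\fg$ and roots $\pm\epsilon_i\pm\epsilon_j$, $\pm2\epsilon_i$. We embed $G_{n-k}$ as the subgroup fixing $e_{\pm1},\dots,e_{\pm k}$. Let $\tG_n$ be the metaplectic double cover of $G_n(\A)$, with $\tG_0=\{\pm1\}$. It splits over $G_n(F)$ and over unipotent subgroups. Right translation is denoted by $R$.

Let $\cS_n$ be the space of smooth functions on $G_n(F)\backslash\tG_n$ that are right invariant under a compact open subgroup at the finite places and are rapidly decreasing together with all their derivatives. A \emph{module} is a $\tG_n$-stable subspace $\Sigma\subset\cS_n$ whose members are either all genuine or all functions on $[G_n]$. The smooth vectors of an irreducible cuspidal representation form a module. We work with general modules because the descents that we need are not cuspidal.

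We identify $\fg$ with its dual by the trace form. A nilpotent linear form $f$ on $\fg(F)$ belongs to an $\mathfrak{sl}_2$-triple. The neutral element $H$ of the triple gives a grading $\fg=\bigoplus\fg_i$ such that $f$ vanishes on $\fg_i$ for $i\ne2$. Put $V_f=\exp(\fg_{\ge2})$ and $\psi_f(\exp Y)=\psi(f(Y))$. The \emph{$f$-coefficient} of $\varphi$ is
\[
\int_{[V_f]}\varphi(ug)\,\ol{\psi_f(u)}\,du .
\]
We let $\fn(\Sigma)$ be the set of Jordan types of those $f$ whose coefficient is nonzero on $\Sigma$. Partitions are ordered by dominance.

For $k\ge1$ and $\alpha\in F^*$, let
\[
f_{k,\alpha}(Y)=Y_{1,2}+\dots+Y_{k-1,k}+\alpha Y_{k,-k}
\]
on the Lie algebra of $G_k$. It has Jordan type $[2k]$. Every $f$ of type $[(2k_1)\cdots(2k_r)1\cdots1]$ is conjugate to the orthogonal sum of $f_{k_1,\alpha_1},\dots,f_{k_r,\alpha_r}$ and a zero form, for some $\alpha_i\in F^*$. We then speak of the coefficient attached to this partition and to $(\alpha_1,\dots,\alpha_r)$. For the partition $[2^n]$, the group $V_f$ is the Siegel unipotent radical $S$, which we identify with the symmetric $n\times n$ matrices. In that case we get the classical \emph{$T$-coefficient}, taken against $\psi(\mathrm{tr}\,Ts)$, with $T=\diag(\alpha_1,\dots,\alpha_n)$.

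We use the exchange of roots in the following form.

\begin{lem}[{\cite[Lemma 7.1, Corollary 7.1]{GRS11}}]\label{exchange}
Let $C$ be a unipotent $F$-subgroup of $G_n$ and $\psi_C$ a character of $[C]$. Let $X,Y$ be abelian unipotent $F$-subgroups that meet $C$ trivially, normalize $C$ and preserve $\psi_C$. Assume that $[X,Y]\subset C$ and that $\psi_C([x,y])$ is $\psi$ of a perfect $F$-bilinear pairing. Extend $\psi_C$ trivially to $CX$ and $CY$, and denote the corresponding coefficients of $\varphi$ by $\varphi^{CX}$ and $\varphi^{CY}$. Then
\[
\varphi^{CX}(h)=\int_{X(\A)}\varphi^{CY}(xh)\,dx ,
\]
the integral converges absolutely, and $\varphi^{CX}\equiv0$ if and only if $\varphi^{CY}\equiv0$.
\end{lem}

This is Fourier analysis on a Heisenberg nilmanifold. The only properties of $\varphi^C$ that enter are its smoothness, its left invariance under $X(F)$ and $Y(F)$, and its equivariance under the commutators of $X(\A)$ and $Y(\A)$.

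Next we recall the descents. Let $N_k$ be the unipotent radical of the stabilizer of the flag $\langle e_1\rangle\subset\dots\subset\langle e_1,\dots,e_k\rangle$, and put
\[
\chi_k(u)=\psi(u_{1,2}+\dots+u_{k-1,k}).
\]
For $k\ge1$, the quotient $N_k/N_{k-1}$ is the Heisenberg group $\cH_{n-k}$. Let $\omega_\alpha$ be the Weil representation of $\tG_n$ on the Schwartz space of $\A^n$, in the model where $s\in S(\A)$ acts by multiplication by $\psi(\alpha\,xs\,{}^tx)$. Restricting the same model for $\tG_{n+1}$ to the hyperplane of vectors $(1,x)$ extends $\omega_\alpha$ to $\cH_n(\A)\rtimes\tG_n$. Let $\theta_{\alpha,\Phi}$ be the theta series of a Schwartz function $\Phi$. For $0\le k\le n$ and $g\in\tG_{n-k}$, put
\[
\FJ_{k,\alpha}(\varphi,\Phi)(g)=\int_{[N_k]}\varphi(ug)\,\ol{\chi_k(u)\,\theta_{\alpha,\Phi}(ug)}\,du .
\]
For $k=0$ this is just $\varphi\,\ol{\theta_{\alpha,\Phi}}$. Let $D_{k,\alpha}\Sigma$ be the span of these functions, for $\varphi\in\Sigma$ and all $\Phi$.

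Put $U=N_1$. Let $\varphi_U$ be the constant term of $\varphi$ along $U$, and let $\Sigma_U$ be the space of the restrictions to $\tG_{n-1}$ of the functions $\varphi_U$, $\varphi\in\Sigma$. We write $a(t)$ for the elements of $\tG_n$ above $\diag(t,1,\dots,1,t^{-1})$, so that $t$ runs over a double cover of $\A^*$. They commute with $\tG_{n-1}$.

The groups $N_k\rtimes G_{n-k}$ have no nontrivial characters, so the height on their adelic quotients is comparable with the restriction of the height on $[G_n]$ (\cite[Proposition A.1.1]{BP21}). Hence $\FJ_{k,\alpha}(\cdot,\Phi)$ maps $\cS_n$ continuously to $\cS_{n-k}$, and $D_{k,\alpha}\Sigma$ and $\Sigma_U$ are modules. Moreover, for $\varphi\in\cS_n$ and $B>0$ there is a constant $B'$ such that, for all $A>0$ and $g\in\tG_{n-1}$,
\begin{equation}\label{decay}
\|g\|^B\,|\varphi_U(a(t)g)|\ll
\begin{cases}|t|^{-A}&\text{if } |t|\ge1,\\ |t|^{-B'}&\text{if } |t|\le1.\end{cases}
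\end{equation}
Here $\|g\|$ is the height on $[G_{n-1}]$. Indeed, for $u\in U(\A)$ the height of $uga(t)$ is $\gg\|g\|^{c}\max(|t|,|t|^{-1})^{-c'}$ with $c,c'>0$. It is also $\gg|t|^c$, because the inverse of $uga(t)$ sends $e_1$ to $t^{-1}e_1$. The same bounds hold for the derivatives of $\varphi$.

\begin{lem}[{\cite[Lemma 2.6]{GRS03}, \cite[Lemma 3.1]{JL15}}]\label{composite}
Let $k_1\ge\dots\ge k_r\ge1$. A module $\Sigma$ has a nonzero coefficient attached to $[(2k_1)\cdots(2k_r)1\cdots1]$ and $(\alpha_1,\dots,\alpha_r)$ if and only if
\[
D_{k_r,\alpha_r}\cdots D_{k_1,\alpha_1}\Sigma\neq0 .
\]
\end{lem}

The cited lemma removes the largest part, and the statement above follows by iteration. Its proof in \cite{JL15} consists of root exchanges and uses neither irreducibility nor admissibility, so it applies to modules.

We denote closure in $L^2$ by a bar. A \emph{unitary Eisenstein series} is one induced from the discrete spectrum of a Levi subgroup, possibly the whole group, at a purely imaginary parameter.

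\begin{lem}\label{closure}
\begin{enumerate}
\item Let $\Sigma_1,\Sigma_2$ be $\tG_n$-stable spaces of continuous square-integrable functions on $G_n(F)\backslash\tG_n$, with $\Sigma_1\subset\ol{\Sigma_2}$. A compactly supported measure that annihilates $\Sigma_2$ also annihilates $\Sigma_1$. In particular, this applies to Fourier coefficients and to iterated descents.
\item Let $\Sigma$ be a module, and let $u\in\cS_n$ lie outside $\ol{\Sigma}$. Then there is a finite sum $\sigma$ of unitary Eisenstein series such that $\int u\sigma\ne0$ and $\int\varphi\sigma=0$ for all $\varphi\in\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mu$ be the measure. For $\eta\in C_c^\infty(\tG_n)$, the linear form $\varphi\mapsto\mu(R(\eta)\varphi)$ is continuous on $L^2$. It vanishes on $\Sigma_2$, hence on $\Sigma_1$. Now let $\eta$ tend to the Dirac measure.

(2) We use Langlands' spectral decomposition, which is proved for covering groups in \cite[VI.2.1]{MW95}. The spectral transform of a function in $\cS_n$ is given by its inner products with the unitary Eisenstein series. Let $\mathrm{pr}$ be the projection onto the orthogonal complement of $\Sigma$. Fix a maximal compact subgroup $K$ of $\tG_n$, and a $K$-type in which $\mathrm{pr}(u)$ has a nonzero component. Disintegrate this isotypic part of $L^2$ over the infinitesimal characters $z$. By Harish-Chandra's finiteness theorem each fibre is finite dimensional, and its vectors correspond to finite sums of unitary Eisenstein series.

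Since $\mathrm{pr}$ commutes with $\tG_n$, it is given by orthogonal projections $\mathrm{pr}_z$ of the fibres. Take a countable subset of $\Sigma$ that is dense for the topology of $\cS_n$. For almost all $z$ we have $\mathrm{pr}_z(\varphi_z)=0$ for every $\varphi$ in this subset. Choose such a $z$ with $\mathrm{pr}_z(u_z)\ne0$. The complex conjugate of the automorphic form attached to $\mathrm{pr}_z(u_z)$ is the required $\sigma$.
\end{proof}

\section{Constant Terms of Descents}

Throughout this section, $\Sigma\subset\cS_n$ is a module, $\alpha\in F^*$, $0\le k\le n-1$, and $n'=n-k-1$.

\subsection{The Tower Formula}
The constant terms of a descent are computed in \cite[Chapter 7]{GRS11}. We need the simplest case, together with its exact behaviour under the torus and an injectivity statement, so we include the proof.

Let $w\in G_n(F)$ be the permutation matrix with $we_{k+1}=e_1$, $we_i=e_{i+1}$ for $1\le i\le k$, and $we_j=e_j$ for $j>k+1$. Let $U'$ and $a'(t)=w^{-1}a(t)w$ be the analogues of $U$ and $a(t)$ for $G_{n-k}$. For $1\le i\le k$, let $X_i$ be the root group of $\epsilon_i-\epsilon_{k+1}$. For a Schwartz function $\Phi$ on $\A^{n-k}$, put $\Phi_0=\Phi(0,\cdot)$.

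Fix a continuous linear form $\lambda$ on $\cS_{n'}$. Let $\phi$ be a linear combination of functions $h\mapsto\varphi_U(a(t)h)$, with $\varphi\in\Sigma$ and $t$ varying. For $h\in\tG_n$, define
\begin{align*}
\cJ[\phi](h,\Psi)&=\lambda\Big(\FJ_{k,\alpha}\big(\phi(\,\cdot\,h)|_{\tG_{n-1}},\Psi\big)\Big),\\
\cI[\phi](h,\Phi)&=\int_{X_k(\A)}\!\!\cdots\int_{X_1(\A)}\cJ[\phi]\big(wx_1\cdots x_kh,(\omega_\alpha(x_k)\Phi)_0\big)\,dx_1\cdots dx_k .
\end{align*}
The second expression is an iterated integral. For $k=0$ it means $\cJ[\phi](h,\Phi_0)$.

\begin{lem}\label{tower}
\begin{enumerate}
\item If $k\ge1$ and $\lambda$ vanishes on $(D_{k,\alpha}\Sigma)_{U'}$, then $\lambda$ vanishes on $D_{k+1,\alpha}\Sigma$.
\item Assume that $\lambda$ vanishes on $D_{k+1,\alpha}\Sigma$. Then $\cI[\phi]$ converges. For $\varphi\in\Sigma$ and $\varphi'=\FJ_{k,\alpha}(R(h)\varphi,\Phi)$ we have
\begin{equation}\label{towerformula}
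\lambda\big(\varphi'_{U'}(a'(t)\,\cdot\,)\big)=\gamma(t)\,|t|^{\frac12-k}\;\cI\big[\varphi_U(a(t)\,\cdot\,)\big](h,\Phi),
\end{equation}
where $\gamma$ is a unitary character that depends only on $\alpha$ and $\psi$.
\item Under the assumption of (2), if $\cI[\phi]\equiv0$, then $\cJ[\phi]\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\Phi\mapsto\Phi_0$ is $U'(\A)$-invariant and $\tG_{n'}$-equivariant, and
\begin{equation}\label{weil}
(\omega_\alpha(a'(t))\Phi)_0=\ol{\gamma(t)}\,|t|^{\frac12}\,\Phi_0,
\end{equation}
where $\ol{\gamma}$ is a Weil index. We split the sum defining $\theta_{\alpha,\Phi}$ according to the first coordinate $\eta\in F$.

Assume first that $k=0$. In the constant term of $\varphi\,\ol{\theta_{\alpha,\Phi}}$, the part with $\eta=0$ is $\varphi_U\ol{\theta_{\alpha,\Phi_0}}$. Each part with $\eta\neq0$ lies in $D_{1,\alpha}\Sigma$, as one sees after conjugating by $a(\eta)$. With \eqref{weil}, this gives (2), and (3) is trivial.

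Now let $k\ge1$. For $0\le i\le k$, let $N^{(i)}$ be the conjugate of $N_{k+1}$ attached to the ordering
\[
e_1,\dots,e_i,\ e_{k+1},\ e_{i+1},\dots,e_k .
\]
For $1\le i\le k$, let $Q_i$ be the subgroup of $N^{(i)}$ obtained by omitting the simple root $\epsilon_i-\epsilon_{k+1}$. It is also obtained from $N^{(i-1)}$ by omitting the simple root $\epsilon_{k+1}-\epsilon_i$. The formula for $\chi_k$ defines a character of $[Q_i]$. Furthermore, $Q_i$ maps onto $\cH_{n'}$ through the roots $2\epsilon_k$ and $\epsilon_k\pm\epsilon_j$ with $j>k+1$. Put
\[
J_i(h,\Psi)=\lambda\Big(g\mapsto\int_{[Q_i]}\varphi(ugh)\,\ol{\chi_k(u)\,\theta_{\alpha,\Psi}(ug)}\,du\Big).
\]

The constant term $\varphi'_{U'}$ is an integral over $[N_{k+1}]$, and $N_{k+1}=Q_k\rtimes X_k$. The group $X_k$ acts on $\Phi$ by translating the first coordinate, and the root group of $\epsilon_k+\epsilon_{k+1}$ does not change $\Phi_0$. Unfolding the sum over $\eta$ against $[X_k]$, we get
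\begin{equation}\label{unfold}
\lambda(\varphi'_{U'})=\int_{X_k(\A)}J_k\big(xh,(\omega_\alpha(x)\Phi)_0\big)\,dx .
\end{equation}

For $1\le i<k$, let $Y_i$ be the root group of $\epsilon_{k+1}-\epsilon_{i+1}$. Both $X_i$ and $Y_i$ are simple root groups of $N^{(i)}$. Let $C_i$ be the normal subgroup obtained by omitting them, so that $C_iX_i=Q_{i+1}$ and $C_iY_i=Q_i$. The groups $X_i$ and $Y_i$ commute with $\tG_{n'}$, and they preserve both $\chi_k$ and the map $C_i\to\cH_{n'}$. Their commutator is the root group of $\epsilon_i-\epsilon_{i+1}$. This group maps trivially to $\cH_{n'}$, and $\chi_k$ restricts to $\psi$ on it. Exchanging roots gives
\begin{equation}\label{step}
J_{i+1}(h,\Psi)=\int_{X_i(\A)}J_i(xh,\Psi)\,dx .
\end{equation}

Finally, $wQ_1w^{-1}=\{u\in N_{k+1}:u_{1,2}=0\}$. The Fourier expansion along $u_{1,2}$ reads
\begin{equation}\label{expand}
J_1(h,\Psi)=\cJ[\varphi_U](wh,\Psi)+\sum_{\xi\in F^*}\lambda\big(\FJ_{k+1,\alpha}(R(a(\xi)wh)\varphi,\Psi)\big).
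\end{equation}
Under the assumption of (2), the sum vanishes, and we obtain \eqref{towerformula} for $t=1$. For general $t$, replace $(h,\Phi)$ by $(a'(t)h,\omega_\alpha(a'(t))\Phi)$ and move $a'(t)$ to the left of $x_1\cdots x_k$. Each of the $k$ changes of variables contributes $|t|^{-1}$, and \eqref{weil} contributes $\gamma(t)|t|^{1/2}$. This proves (2).

The transforms \eqref{unfold} and \eqref{step} are injective. For \eqref{unfold}, take $\Phi=\Phi_1\otimes\Psi$ with $\Phi_1$ arbitrary. For \eqref{step}, note that $J_i$ is left invariant under $Y_i(\A)$ and transforms by $\psi$ under the root group of $\epsilon_i-\epsilon_{i+1}$. Hence $y\mapsto J_{i+1}(yh,\Psi)$, for $y\in Y_i(\A)$, is the Fourier transform of the continuous integrable function $x\mapsto J_i(xh,\Psi)$. The properties used here are preserved by left translation by $a'(t)$ and by linear combinations. This proves (3).

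Under the assumption of (1), injectivity gives $J_1\equiv0$. Then every Fourier coefficient in \eqref{expand} vanishes, which proves (1).
\end{proof}

\subsection{Moving Depth Between Descents}
Let $\sigma$ be a finite sum of unitary Eisenstein series on $\tG_{n'}$, either genuine or non-genuine, and let $\cA$ be the admissible space of automorphic forms that it generates. Let $\chi$ be a unitary automorphic character of the group of the $a'(t)$, genuine exactly when $\sigma$ is. Let $I(\chi,s)$ be the space of $K$-finite sections of the representation of $\tG_{n'+1}$ unitarily induced from $\chi|\cdot|^s\otimes\cA$.

By induction in stages, the Eisenstein series $E(\xi_s)$ of a flat section $\xi_s\in I(\chi,s)$ is a finite sum of Eisenstein series induced from discrete data. So by \cite[IV.1 and VI.2]{MW95} it is meromorphic in $s$, it has locally uniform moderate growth away from its poles, and
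\begin{equation}\label{fe}
E(\xi_s)=E(M(s)\xi_s),\qquad M(s):I(\chi,s)\to I(\chi^*,-s).
\end{equation}
Here $\chi^*$ is the conjugate of $\chi$ by the reflection in the root $2\epsilon_{k+1}$. The space $\cA$ is unchanged, because this reflection commutes with $\tG_{n'}$.

\begin{prop}\label{key}
For every module $\Sigma$, we have $D_{k,\alpha}(\Sigma_U)\subset\ol{D_{k+1,\alpha}\Sigma}$.
\end{prop}

\begin{proof}
Let $\sigma$ be as above, of the same parity as $D_{k+1,\alpha}\Sigma$, and assume that integration against $\sigma$ annihilates $D_{k+1,\alpha}\Sigma$. By Lemma \ref{closure}(2), it is enough to prove that it annihilates $D_{k,\alpha}(\Sigma_U)$. In what follows, $\lambda$ denotes integration against an arbitrary member of $\cA$. Every such $\lambda$ satisfies the assumption of Lemma \ref{tower}(2).

\emph{Step 1: a Hecke polynomial.}
Fix $\varphi\in\Sigma$. Choose a finite place $v$ of odd residue cardinality $q_v$ at which $\varphi$ and $\psi$ are unramified. Let $t_v$ lie above the inverse of a uniformizer at $v$, so that $|t_v|=q_v$. On functions on $U(\A)\backslash\tG_n$ and on $U'(\A)\backslash\tG_{n-k}$, respectively, define
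\[
(\tau\phi)(h)=\zeta_0\,q_v^{-n}\,\phi(a(t_v)h),\qquad
(\tau'\phi')(h)=q_v^{-(n-k)}\,\phi'(a'(t_v)h).
\]
Here $\zeta_0=1$ if $\Sigma$ is not genuine, and $\zeta_0$ is the inverse of the Weil index of $t_v$ otherwise. The powers of $q_v$ are the inverse square roots of the modulus characters.

In both cases, the Satake isomorphism identifies the spherical Hecke algebra at $v$ with the Laurent polynomials in $x_1,\dots,x_n$ that are invariant under permutations and inversions (see \cite{Mc12} for the genuine case). Define Hecke operators $T_i$ by
\[
P(X)=\sum_{i=0}^{2n}T_iX^i=\prod_{j=1}^n(1-x_jX)(1-x_j^{-1}X).
\]
Then $T_i=T_{2n-i}$. On constant terms restricted to the Levi subgroup, $P(X)$ acts as
\begin{equation}\label{factor}
(1-\tau X)(1-\tau^{-1}X)\,P^-(X),
\end{equation}
where $P^-$ is the same polynomial for $\tG_{n-1}$. For a scalar $c$, put
\[
\phi_c=\sum_i c^i\,\tau^i(T_i\varphi)_U .
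\]
By \eqref{factor} and the Iwasawa decomposition at $v$, we have $\phi_1=0$ on all of $\tG_n$.

Fix $h\in\tG_n$ and $\Phi$, and put $\varphi'_i=\FJ_{k,\alpha}(R(h)T_i\varphi,\Phi)$. By \eqref{towerformula}, there is a constant $b$ with
\[
|b|=q_v^{-(n-k)}\,q_v^{\frac12-k}\,q_v^{\,n}=q_v^{1/2}
\]
such that, for all scalars $z$ and all $h'\in\tG_{n-k}$,
\begin{equation}\label{shift}
\lambda\Big(\sum_i z^i\big(\tau'^{\,i}(\varphi'_i)_{U'}\big)(\,\cdot\,h')\Big)=\cI[\phi_{zb}]\big(h'h,\omega_\alpha(h')\Phi\big).
\end{equation}
In particular, the left side vanishes for $z=b^{-1}$.

\emph{Step 2: the functional equation.}
Consider the meromorphic functions
\[
Z_i(\xi_s)=\int_{[G_{n-k}]}\varphi'_i(g)\,E(g,\xi_s)\,dg .
\]
For $\mathrm{Re}(s)$ large, $Z_i(\xi_s)$ unfolds to the integral of $(\varphi'_i)_{U'}$ against $\xi_s$, which converges by \eqref{decay}. In the unfolded integral, $\tau'$ acts as the scalar $x=\chi(t_v)^{-1}q_v^{-s}$. So Step 1 gives
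\begin{equation}\label{first}
\sum_i(x/b)^i\,Z_i(\xi_s)=0 .
\end{equation}
This holds for every $\chi$ and every flat section, and by continuation for all $s$.

Now apply \eqref{first} to $M(s)\xi_s$, which is a finite combination of flat sections with meromorphic coefficients. The reflection conjugates $a'(t_v)$ to its inverse, up to a central sign. Hence the scalar attached to $(\chi^*,-s)$ is $\zeta/x$, with a sign $\zeta$ that does not depend on $\chi$ or $s$. By \eqref{fe}, we get $\sum_i(\zeta/(bx))^iZ_i(\xi_s)=0$. Since $Z_i=Z_{2n-i}$, this is equivalent to
\begin{equation}\label{second}
\sum_i(\zeta b\,x)^i\,Z_i(\xi_s)=0 .
\end{equation}

Return to $\mathrm{Re}(s)$ large, and let $\xi_s$ run over all flat sections. Then \eqref{second} says that, for $z=\zeta b$, all the Mellin transforms of the left side of \eqref{shift} along $h'=a'(t)$ vanish. By Mellin inversion, this left side vanishes at $h'=1$. Put $d=\zeta b^2$, so that $|d|=q_v$. Since $h$ and $\Phi$ were arbitrary, $\cI[\phi_d]\equiv0$. By Lemma \ref{tower}(3),
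\begin{equation}\label{Jzero}
\cJ[\phi_d]\equiv0 .
\end{equation}

\emph{Step 3: rapid decay.}
Let $\mathcal{N}$ be the set of $u\in\cS_{n-1}$ such that
\[
\lambda\big(\FJ_{k,\alpha}(R(g)u,\Psi)\big)=0
\]
for all $g\in\tG_{n-1}$, all $\Psi$ and all $\lambda$. It is a closed invariant subspace. Put $u_j=(\tau^j\varphi_U)|_{\tG_{n-1}}$. We have to show that $u_0\in\mathcal{N}$.

Substituting $X=d\tau$ in \eqref{factor} gives
\[
(1-d)(1-d\tau^2)P^-(d\tau)=(1-d)\Big(1-\sum_{l=1}^{2n}S_l\tau^l\Big),
\]
where the $S_l$ are spherical Hecke operators of $\tG_{n-1}$ at $v$. Apply \eqref{Jzero} with $h=a(t_v)^jg$, $g\in\tG_{n-1}$. As $d\ne1$, we find that
\[
u_j\equiv\sum_{l=1}^{2n}S_l\,u_{j+l}\pmod{\mathcal{N}}\qquad\text{for all } j .
\]
After $N$ iterations, $u_0$ is congruent to a sum of $(2n)^N$ terms of the form $S_{l_1}\cdots S_{l_N}u_j$ with $j\ge N$.

All these terms have a common level. Consider a seminorm $\nu(u)=\sup_g\|g\|^B|R(\Delta)u(g)|$, where $\Delta$ is in the enveloping algebra. Each $S_l$ is bounded for $\nu$, while \eqref{decay} gives $\nu(u_j)\ll_A q_v^{-Aj}$ for $j\ge0$ and every $A$. So the sum tends to $0$ in $\cS_{n-1}$ as $N\to\infty$. Since $\mathcal{N}$ is closed, $u_0\in\mathcal{N}$.
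\end{proof}

\begin{prop}\label{slide}
Let $k\ge1$ and $l\ge0$ with $k+l+1\le n$, and let $\alpha,\beta\in F^*$. For every module $\Sigma\subset\cS_n$,
\[
D_{l,\beta}D_{k+1,\alpha}\Sigma\subset\ol{D_{l+1,\beta}D_{k,\alpha}\Sigma}.
\]
\end{prop}

\begin{proof}
Put $\Sigma'=D_{k,\alpha}\Sigma$. Let $u$ be a square-integrable function orthogonal to $D_{l+1,\beta}\Sigma'$. By Proposition \ref{key}, applied to $\Sigma'$, the function $u$ is orthogonal to $D_{l,\beta}(\Sigma'_{U'})$. Thus, for each $\Psi$, the continuous linear form $\varphi\mapsto\langle\FJ_{l,\beta}(\varphi,\Psi),u\rangle$ on $\cS_{n'}$ vanishes on $\Sigma'_{U'}$. By Lemma \ref{tower}(1), it vanishes on $D_{k+1,\alpha}\Sigma$. Hence $u$ is orthogonal to $D_{l,\beta}D_{k+1,\alpha}\Sigma$.
\end{proof}

\section{Smaller Partitions and Fourier Coefficients}

The results of this section hold for every module $\Sigma\subset\cS_n$. In particular they hold for every irreducible cuspidal representation of $\Sp_{2n}(\A)$ or of its metaplectic cover. We begin with partitions whose parts are all even.

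\begin{thm}\label{even}
Assume that $\Sigma$ has a nonzero coefficient attached to the partition $\up=[(2k_1)\cdots(2k_r)]$ of $2n$ and to $(\alpha_1,\dots,\alpha_r)$. Let
\[
\uq=[(2l_1)\cdots(2l_s)1\cdots1]\le\up .
\]
If $s>r$, choose $\alpha_{r+1},\dots,\alpha_s\in F^*$ arbitrarily. Then $\Sigma$ has a nonzero coefficient attached to $\uq$ and to $(\alpha_1,\dots,\alpha_s)$.
\end{thm}

\begin{proof}
Say that a module $\Sigma$ \emph{supports} a sequence $(k_i,\alpha_i)_{i\le r}$ if
\[
D_{k_r,\alpha_r}\cdots D_{k_1,\alpha_1}\Sigma\ne0 .
\]
Here the integers $k_i\ge0$ need not be ordered. Theta series have no common zero, so $D_{0,\beta}$ of a nonzero module is nonzero. We may therefore append terms $(0,\beta)$, with any $\beta$, to a supported sequence. In view of Lemma \ref{composite}, it is enough to prove the following claim.

\emph{If $\Sigma$ supports $(k_i,\alpha_i)_{i\le r}$, if $s<r$, and if the integers $l_1,\dots,l_s\ge1$ satisfy $l_1+\dots+l_j\le k_1+\dots+k_j$ for all $j\le s$, then $\Sigma$ supports $(l_i,\alpha_i)_{i\le s}$.}

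We argue by induction on $s$, the case $s=0$ being trivial. Suppose that $k_1>l_1$. By Proposition \ref{slide},
\[
D_{k_2,\alpha_2}D_{k_1,\alpha_1}\Sigma\subset\ol{D_{k_2+1,\alpha_2}D_{k_1-1,\alpha_1}\Sigma}.
\]
By Lemma \ref{closure}(1), the sequence is still supported after $(k_1,k_2)$ is replaced by $(k_1-1,k_2+1)$. Repeating this, we find that the module $D_{l_1,\alpha_1}\Sigma$ supports
\[
(k_1+k_2-l_1,\alpha_2),\ (k_3,\alpha_3),\ \dots,\ (k_r,\alpha_r).
\]
The induction hypothesis applies to this module and to $l_2,\dots,l_s$. The claim follows.
\end{proof}

\begin{cor}\label{generic}
Let $\pi$ be a cuspidal representation with a nonzero Whittaker coefficient for the class $\alpha$. Then $\pi$ has a nonzero $T$-coefficient for every nondegenerate $T$ that represents $\alpha$ over $F$.
\end{cor}

\begin{proof}
Such a $T$ is equivalent to $\diag(\alpha,\alpha_2,\dots,\alpha_n)$ for some $\alpha_i$. Apply Theorem \ref{even} with $\up=[2n]$ and $\uq=[2^n]$.
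\end{proof}

\begin{thm}\label{main}
Let $\up\in\fn(\Sigma)$, and let $\uq\le\up$ be a symplectic partition with no odd part larger than $1$. Then $\uq\in\fn(\Sigma)$.
\end{thm}

\begin{proof}
Each application of Lemma \ref{raise} below removes two odd parts and increases the partition. Hence $\up$ is dominated by a member of $\fn(\Sigma)$ whose parts are all even, and Theorem \ref{even} applies to that member.
\end{proof}

The remaining lemma is the raising argument of \cite{M96}, \cite{GRS03}, \cite{JL15} and \cite{JLS16}, with rapid decay in place of genuineness. For cusp forms, see also \cite{GGS21}. We give the proof because Section 5 needs the last assertion.

\begin{lem}\label{raise}
Assume that the $f$-coefficient is nonzero on $\Sigma$, and that the Jordan type of $f$ has an odd part $d$. Then there is an $f'$ whose coefficient is nonzero on $\Sigma$, and whose type is obtained by replacing two parts $(d,d)$ by $(d+1,d-1)$. Moreover, over every completion of $F$, the form $f$ is a limit of conjugates of $f'$.
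\end{lem}

\begin{proof}
Let $W_d$ be the irreducible representation of $\mathfrak{sl}_2$ of dimension $d$. Its multiplicity space in $W$, for the triple of $f$, is symplectic. A hyperbolic plane in that space gives a subgroup $\SL_2\subset G_n$ that centralizes the triple. Let $(E,Z,f_0)$ be the standard triple of this subgroup, and let $U_0$ be the root group of $E$.

Write $\fg_{i,j}$ for the subspace of $H$-weight $i$ and $Z$-weight $j$. Then $|j|\le2$, and $\bigoplus_i\fg_{i,\pm2}\cong\mathrm{Sym}^2W_d$. This representation has only even $H$-weights, and it contains the trivial representation exactly once. Therefore $\fg_{1,\pm2}=0$ and $\fg_{0,2}=FE\oplus\mathfrak{y}$, where $\mathfrak{y}$ is the zero weight space of the nontrivial summands. The pairing $f([x,y])$ between $\fg_{2,-2}$ and $\mathfrak{y}$ is perfect.

Let $\theta$ be a theta series of the Heisenberg quotient of $\exp(\fg_{\ge1})$ with central character $\psi_f$; if $\fg_1=0$, take $\theta=\psi_f$. For suitable $\varphi\in\Sigma$ and $\theta$, the function
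\[
\varphi_\theta(g)=\int_{[\exp\fg_{\ge1}]}\varphi(ug)\,\ol{\theta(ug)}\,du
\]
on the double cover of $\SL_2(\A)$ is nonzero. It is rapidly decreasing. If it were left invariant under $U_0(\A)$, its absolute value would be constant, since $U_0(\A)$ and $\SL_2(F)$ generate a dense subgroup of $\SL_2(\A)$. So $\varphi_\theta$ has a nonzero Fourier coefficient for a nontrivial character of $[U_0]$. This character is given by $cf_0$ for some $c\in F^*$. Put $f'=f+cf_0$.

In the mixed model of the Weil representation, $\theta$ is a sum over $\fg_{1,-1}(F)$ of translates of a function that is left invariant under $U_0(\A)$ and $\exp\fg_{1,1}(\A)$. Unfolding this sum shows that $\Sigma$ has a nonzero coefficient along
\[
\exp(FE\oplus\fg_{1,1}\oplus\fg_{\ge2})
\]
for the character $\psi_{f'}$. Write this group as $CX$, where $X=\exp\fg_{2,-2}$ and
\[
C=\exp\Big(FE\oplus\fg_{1,1}\oplus\bigoplus_{j\ge-1}\fg_{2,j}\oplus\fg_{\ge3}\Big).
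\]
Put $Y=\exp\mathfrak{y}$. The form $f'$ is supported on $\fg_{2,0}\oplus FE$, and $E$ centralizes $f$. A comparison of weights now shows that $(C,\psi_{f'},X,Y)$ satisfies the assumptions of Lemma \ref{exchange}. Hence the coefficient along $CY$ is nonzero on $\Sigma$.

The element $H+Z$ is neutral for $f'$, and $CY$ contains
\[
V_{f'}=\exp\Big(\bigoplus_{i+j\ge2}\fg_{i,j}\Big).
\]
So the $f'$-coefficient is nonzero. The type of $f'$ is as stated, because $W_d\otimes W_2=W_{d+1}\oplus W_{d-1}$. Finally, the cocharacter $Z$ fixes $f$ and scales $f_0$, which gives the last assertion.
\end{proof}

\section{Partitions with Odd Parts}

In this section $F$ has a real place, which we fix and denote by $\infty$. We show that the restriction on $\uq$ in Theorem \ref{main} cannot be weakened.

\begin{thm}\label{counter}
Let $\uq=[q_1q_2\cdots]$ be a symplectic partition of $2n$ with an odd part larger than $1$. Put
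\[
m=\tfrac12\sum_i\max(q_i-2,0),\qquad \up=[(2m+2)\,2^{\,n-m-1}].
\]
Then $\up>\uq$, and there is an irreducible cuspidal representation $\pi$ of $\Sp_{2n}(\A)$ with $\up\in\fn(\pi)$ and $\uq\notin\fn(\pi)$. There is also a genuine one of the metaplectic group.
\end{thm}

\begin{proof}
At least two parts of $\uq$ exceed $2$, so $m\le n-2$. The partial sums of $\up$ are $\min(2m+2j,2n)$, and they dominate those of $\uq$. Hence $\up>\uq$.

Let $\pi$ be the representation given by Proposition \ref{poincare} below. The module $D_{m+1,1}\pi$ is nonzero. Applying Lemma \ref{raise} to it repeatedly, starting from $f=0$, and then Theorem \ref{even}, we see that it has a nonzero coefficient for $[2^{n-m-1}]$. By Lemma \ref{composite}, $\up\in\fn(\pi)$.

To a linear form $f$ on $\fg$ we attach the quadratic form $Q_f(x)=f(E_x)$ on $W$, where $E_x\in\fg$ is the map $y\mapsto\langle x,y\rangle x$. Let $\nu(f)$ be the number of negative eigenvalues of $Q_f$ at $\infty$. For $f=f_{k,\alpha}$ we have
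\begin{equation}\label{quad}
Q_f(x)=\alpha x_k^2-\sum_{i=1}^{k-1}x_i\,x_{-(i+1)} .
\end{equation}
A pair of odd Jordan blocks of size $d$ can be placed on two complementary isotropic subspaces, so it contributes $d-1$ hyperbolic planes to $Q_f$. Consequently, every $f$ of type $\uq$ satisfies
\[
\nu(f)\ge\sum_i\Big\lfloor\frac{q_i-1}{2}\Big\rfloor=m+\tfrac12\,\#\{i: q_i\text{ is odd and } q_i\ge3\}>m .
\]

Suppose that the coefficient of such an $f$ is nonzero on $\pi$. The function $\nu$ is invariant under conjugation and lower semicontinuous, so it does not decrease in Lemma \ref{raise}. We thus obtain a form $f^+$ whose coefficient is nonzero on $\pi$, attached to a partition $[(2k_1)\cdots(2k_r)]$ of $2n$ and to some $(\alpha_1,\dots,\alpha_r)$, with $\nu(f^+)>m$. By \eqref{quad},
\[
\nu(f^+)=n-r+\#\{i:\alpha_i<0\text{ at }\infty\}.
\]
By Theorem \ref{even}, $\pi$ has a nonzero $T$-coefficient for
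\[
T=\diag(\alpha_1,\dots,\alpha_r,-1,\dots,-1).
\]
This $T$ has $\nu(f^+)>m$ negative eigenvalues at $\infty$, which contradicts Proposition \ref{poincare}(2). Hence $\uq\notin\fn(\pi)$.
\end{proof}

\begin{exmp}
For $\uq=[3\,3]$ we get $m=1$ and $\up=[4\,2]$. Both partitions are special, so \eqref{question} is not rescued by restricting it to special partitions.
\end{exmp}

We now construct the representation used above.

\begin{prop}\label{poincare}
Let $0\le m\le n-1$. There is an irreducible cuspidal representation $\pi$ of $\tG_n$, which may be prescribed to be genuine or not, such that
\begin{enumerate}
\item $D_{m+1,1}\pi\ne0$;
\item the $T$-coefficient vanishes on $\pi$ whenever $T$ has more than $m$ negative eigenvalues at $\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U_0$ be the root group of $2\epsilon_{m+1}$. The coefficient attached to $[(2m+2)1\cdots1]$ and to the class $1$ is taken along $V=U_0N_m$, against the character
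\[
\psi_V(u)=\psi(u_{1,2}+\dots+u_{m,m+1}+u_{m+1,-(m+1)}).
\]
By Lemma \ref{composite}, condition (1) says that this coefficient is nonzero. We will construct a function $\phi=\otimes\phi_v$ on $\tG_n$, of the prescribed parity, such that every local integral
\begin{equation}\label{local}
\int_{V(F_v)}\phi_v(u)\,\ol{\psi_V(u)}\,du
\end{equation}
is nonzero. We then study its Poincar\'e series.

\emph{The place $\infty$.}
Let $c(g)$ be the matrix coefficient of the Gaussian in the local Weil representation $\omega_1$. It satisfies $|c(g)|\ll\|g\|^{-1/2}$, where $\|g\|$ is the matrix norm. Put $x_0=(e_{-1},\dots,e_{-m})\in W^m$ and
\[
\phi_\infty(g)=c(g)^L\,\Xi(g^{-1}x_0),\qquad \Xi\in C_c^\infty(W(\R)^m).
\]
Here $L$ is a large integer, odd in the genuine case and even otherwise.

The group $U_0$ fixes $x_0$, and $u\mapsto u^{-1}x_0$ is a closed embedding of $N_m$. So \eqref{local} equals
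\[
\int_{N_m(\R)}\Xi(u^{-1}x_0)\,\ol{\psi_V(u)}\int_{U_0(\R)}c(zu)^L\,\ol{\psi_\infty(z)}\,dz\,du .
\]
On $U_0(\R)$, the function $c^L$ is the Fourier transform of a gamma density on the positive half-line. Hence the inner integral, which is continuous in $u$, is positive at $u=1$. If $\Xi\ge0$ is a bump function concentrated near $x_0$, then \eqref{local} is nonzero.

Let $\Omega$ be the closed set of real symmetric matrices with at most $m$ negative eigenvalues. We claim that, for all $g$ and $h$, the function $s\mapsto\phi_\infty(gsh)$ on $S(\R)$ has the form $\int\psi_\infty(\mathrm{tr}\,Ts)\,d\mu(T)$, with $\mu$ a finite complex measure supported on $\Omega$.

By the definition of $\omega_1$, the factor $c(gsh)^L$ has this form with a measure supported on the positive semidefinite matrices. For the other factor, write the $m$ components of $g^{-1}x_0$ as $(y_i,y_i')\in\R^n\oplus\R^n$. Then $s^{-1}$ sends them to $(y_i-sy_i',y_i')$. By Fourier inversion in the first variables, this factor has the required form with a measure supported on matrices $\sum_i(\eta_i\,{}^ty_i'+y_i'\,{}^t\eta_i)$. As quadratic forms, these vanish on the annihilator of the $y_i'$, which has codimension at most $m$. The convolution of the two measures is therefore supported on forms that are positive semidefinite on that subspace. This proves the claim.

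\emph{A place of cuspidality.}
Choose a finite place $v_0$ of odd residue cardinality $q$ at which $\psi$ is unramified, with uniformizer $\varpi$. Let $K_j$ be the principal congruence subgroups at $v_0$, so that $K_1/K_2=\fg(\F_q)$. The cover splits uniquely over $K_1$. Conjugation by a suitable diagonal element turns the local component of $\psi_V$ into the character given by the same formula with $\psi_{v_0}(\varpi^{-2}\,\cdot\,)$ in place of $\psi_{v_0}$. This character is trivial on $V\cap K_2$, and it defines a linear form on the Lie algebra of $V$ over $\F_q$.

We claim that this linear form is the restriction of some $X\in\fg(\F_q)$ with irreducible characteristic polynomial. The restriction condition means the following:
\begin{itemize}
\item for $i\le m$, the vector $Xe_i$ is a prescribed nonzero multiple of $e_{i+1}$ modulo $\langle e_1,\dots,e_i\rangle$;
\item $\langle Xe_{m+1},e_{m+1}\rangle$ has a prescribed nonzero value.
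\end{itemize}
By Witt's theorem, it is enough to find an $X$ with irreducible characteristic polynomial, and a vector $y$, such that $\langle X^jy,y\rangle$ is zero for $j\le2m$ and takes a prescribed nonzero value for $j=2m+1$.

Identify $W(\F_q)$ with $\F_{q^{2n}}$, equipped with the form $\mathrm{Tr}(\delta x\bar y)$. Here the bar is conjugation over $\F_{q^n}$, and $\bar\delta=-\delta\neq0$. Let $X$ be multiplication by a square root of a generator of $\F_{q^n}^*$. Then $\langle X^jy,y\rangle=\mathrm{Tr}(\delta X^jy\bar y)$ vanishes for even $j$. The elements $\delta X^j$, for $j=1,3,\dots,2n-1$, form a basis of $\F_{q^n}$ over $\F_q$, and $y\bar y$ takes all values in $\F_{q^n}$. So the values for these odd $j$ can be prescribed freely. This proves the claim.

Let $\vartheta$ be the character of $K_1$ defined by $X$. Extend it to a function of the prescribed parity supported above $K_1$, and undo the diagonal conjugation. This defines $\phi_{v_0}$, and \eqref{local} is nonzero at $v_0$.

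Let $N$ be the unipotent radical of any proper parabolic subgroup over $F_{v_0}$. By the Iwasawa decomposition, $N\cap K_1$ maps onto the nilradical of a proper parabolic subalgebra of $\fg(\F_q)$. Since $X$ lies in no such subalgebra, $\vartheta$ is nontrivial on $N\cap K_1$. Applying this to all conjugates of $N$, we get
\begin{equation}\label{cusp}
\int_{N(F_{v_0})}\phi_{v_0}(guh)\,du=0\qquad\text{for all } g,h .
\end{equation}

\emph{The Poincar\'e series.}
At almost all remaining places, let $\phi_v$ be the unit of the spherical Hecke algebra. At the others, take any smooth compactly supported function of the prescribed parity for which \eqref{local} is nonzero. Put
\[
\cP(g)=\sum_{\rho\in G_n(F)}\phi(\rho g).
\]
For large $L$, the majorant $\|g_\infty\|^{-L/2}$ is integrable, and it changes by a bounded factor under translation by a compact set. Hence the series converges absolutely and locally uniformly, and the sum of the absolute values is bounded. Thus $\cP$ is continuous and square-integrable. By \eqref{cusp}, it is cuspidal.

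The $(V,\psi_V)$-coefficient of $\cP$ at the identity is the absolutely convergent sum
\[
\sum_{\rho\in G_n(F)/V(F)}\ \int_{V(\A)}\phi(\rho u)\,\ol{\psi_V(u)}\,du .
\]
The term $\rho=1$ is nonzero. At a further finite place $v_1$, multiply $\phi_{v_1}$ by the characteristic function of $K'V(F_{v_1})$, where $K'$ is a small compact open subgroup. Each term is then either unchanged or removed. As $K'$ shrinks, every term with $\rho\ne1$ is eventually removed. So we may assume that the coefficient is nonzero.

By the claim proved at $\infty$ and by bounded convergence, the Fourier transform of $s\mapsto\cP(gsh)$ on $S(\R)$, taken as a tempered distribution, is supported on $\Omega$. This remains true after $g$ is integrated over $[S]$ against a character. Hence the $T$-coefficient of $\cP$ vanishes identically whenever the image of $T$ at $\infty$ lies outside $\Omega$.

The closed invariant subspace of $L^2$ generated by $\cP$ is a Hilbert direct sum of irreducible cuspidal representations. By Lemma \ref{closure}(1), all of them satisfy (2), and at least one has a nonzero $(V,\psi_V)$-coefficient. We take $\pi$ to be that one.
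\end{proof}

\begin{rmk}
Two cases of \eqref{question} are not decided here. The first is that of non-cuspidal automorphic representations. Proposition \ref{key} is false without rapid decay, since an elementary theta series on $\tG_1$ can have a nonzero constant term while its other Fourier coefficients lie in a single square class. The second is that of partitions with an odd part larger than $1$ over a totally imaginary field, where there is no signature to exploit.
\end{rmk}

\end{document}
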